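# The Kuramoto model on a high-dimensional sphere: Exact solution and global synchronization for arbitrary frequency distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ non-identical Kuramoto oscillators on the unit sphere in $\mathbb R^d$. Each has its own random, isotropically oriented rotation matrix, and the spectra of these matrices follow an arbitrary distribution $g$. We prove that as $N,d\to\infty$, at any relative speed, the model linearizes: its order parameter is an explicit function of the solution of one linear Volterra equation. The long-time behavior is governed by a single law. The mean-square coherence equals $\mu/K$, where $K$ is the coupling and $\mu$ is the linear growth rate of incoherence. Without noise, we prove this uniformly for all time in the continuum model, starting from Poisson densities. With noise of any strength $D>0$, we prove the formula $\max(\mu-D,0)/K$ for finite populations and every initial condition, with the limit $t\to\infty$ taken first. For every bounded symmetric unimodal $g$, these results give the high-dimensional counterpart of Kuramoto's phase diagram.

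> Identical oscillators on a sphere move together under one Möbius transformation. Non-identical oscillators each need their own, and no finite reduction is known. This paper shows that a different simplification takes over in high dimension. In projective coordinates every oscillator obeys a linear equation, and the only nonlinearity is division by a scalar. When the dimension is large, nearly all oscillators turn out to share that scalar. The whole population then becomes linear, whatever its frequency distribution.

## I. Introduction

Kuramoto [1] predicted that a population of coupled oscillators with a symmetric unimodal frequency distribution stays incoherent below a critical coupling, and settles at a definite level of coherence above it. His calculation concerns steady states of an infinite population. Strogatz [2] emphasized two questions it leaves open. Do solutions starting far from the steady state approach it? And does a large finite population obey the prediction over unlimited times?

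Ott and Antonsen [3] gained access to the global dynamics by reducing the model to one differential equation when the frequencies are Lorentzian. Lipton, Mirollo and Strogatz [4] explained the analogous reductions on spheres through hyperbolic geometry, and proved almost global synchronization of identical oscillators. For non-identical oscillators on spheres much less is known. Chandra, Girvan and Ott [5,6] computed steady states and thresholds, but their reduction still leaves one differential equation for each rotation matrix.

Here we solve the non-identical model in high dimension. Let $Z$ be the centroid of the population, and let $\mu$ be the largest real part of a root of
$$K\int\frac{g(d\omega)}{p-i\omega}=1,\qquad \operatorname{Re}p>0,$$
with $\mu=0$ if there is no root. Our main result, Theorem 4, says that for every $g$, every $K>0$, every noise strength $D>0$ and every initial condition,
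$$\lim_{N,d\to\infty}\ \lim_{t\to\infty}\frac1t\int_0^t|Z|^2\,ds=\frac{\max(\mu-D,0)}{K}.$$

Three further theorems cover the noiseless model. Theorem 1 gives $Z(t)$ explicitly on bounded time intervals. Theorem 2 proves the law $\mu/K$ for all time in the continuum limit, for a class of initial states that includes the Poisson densities of [4]. Theorem 3 shows that below threshold every solution is nearly incoherent on average. All these statements have errors that vanish as the dimension grows. They do not settle the corresponding questions on the circle.

## II. Preliminaries

### A. The model

For $d\ge3$ and $x_i\in S^{d-1}$, consider the Itô equations
$$dx_i=\big(A_ix_i+h-\langle h,x_i\rangle x_i-Dx_i\big)dt+\sigma(I-x_ix_i^{T})\,dW_i,\qquad \sigma^2=\frac{2D}{d-1},\tag{1}$$
with
$$h=KZ,\qquad Z=\operatorname{Av}x_i .$$
Here $\operatorname{Av}$ is the average over $i=1,\dots,N$, and the $W_i$ are independent Brownian motions in $\mathbb R^d$. The terms containing $D$ and $\sigma$ describe isotropic diffusion on the sphere. Setting $D=0$ gives the model of [4,5]. When $D=0$ we also allow $N=\infty$, in which case $\operatorname{Av}$ is the expectation over $(A,x(0))$. All these systems have unique global solutions by Picard iteration.

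Throughout we assume the following about the real antisymmetric matrices $A_i$.

*The $A_i$ are independent and identically distributed, with a law invariant under conjugation by $SO(d)$. Writing their eigenvalues as $i\omega$, the empirical distribution of the $\omega$'s of one matrix converges weakly in probability, as $d\to\infty$, to a probability measure $g$.*

The measure $g$ is symmetric, and every symmetric probability measure can occur. Put
$$\hat g(\tau)=\int e^{i\omega\tau}g(d\omega),\qquad \chi(p)=\int\frac{g(d\omega)}{p-i\omega}.$$
The function $\chi$ is analytic for $\operatorname{Re}p>0$ and tends to zero at infinity in each half-plane $\operatorname{Re}p\ge\delta>0$. Hence the maximum defining $\mu$ is attained.

We call $g$ *unimodal* if it has a bounded even density that is nonincreasing on $[0,\infty)$. Such a $g$ is a mixture of uniform laws on intervals $[-\ell,\ell]$. For each of these, $\chi(p)=\ell^{-1}\arctan(\ell/p)$. This function has negative derivative for $p>0$, and its imaginary part has the sign of $-\operatorname{Im}p$. So in the unimodal case $K\chi(p)=1$ has no root when
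$$K\le K_c=\frac1{\pi g(0)},$$
and it has exactly one root, real and simple, when $K>K_c$.

Limits are taken along any sequence with $N,d\to\infty$. Constants never depend on $N$ or $d$.

### B. Projective coordinates

Let $J$ be a skew-adjoint operator on a real Hilbert space, and let $h(t)$ be a vector with $|h|\le H$. Consider
$$\dot z=(J-D)z+h-\langle h,z\rangle z,\qquad |z(0)|\le1.\tag{2}$$
If $J$ is unbounded, we interpret this equation after conjugating by $e^{-tJ}$. Its solution is $z=X/y$, where
$$\dot y=\langle h,X\rangle,\qquad \dot X=(J-D)X+yh,\qquad y(0)=1.\tag{3}$$
We call $y=\exp\int_0^t\langle h,z\rangle\,ds$ the *denominator* of $z$. Since $\frac{d}{dt}(y^2-|X|^2)=2D|X|^2$, the closed unit ball is invariant and $e^{-Ht}\le y\le e^{Ht}$. For $D=0$, system (3) is the Lorentz form of the Möbius action in [4].

**Lemma 1.** *If $D>0$, any two solutions of (2) with the same $h$ satisfy $|z(t)-z'(t)|\le Ce^{-Dt}$, where $C=C(H,D)$.*

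*Proof.* The Beltrami–Klein metric assigns to a tangent vector $v$ at $z$ the squared length
$$\frac{|v|^2}{1-|z|^2}+\frac{\langle z,v\rangle^2}{(1-|z|^2)^2}.$$
The field $Jz+h-\langle h,z\rangle z$ preserves this metric. The field $-Dz$ decreases each of the two terms at rate at least $2D$. So hyperbolic distances contract at rate at least $D$.

The quantity $q=1-|z|^2$ satisfies $\dot q=2D-2(D+\langle h,z\rangle)q$. Therefore $q(1)\ge2De^{-2(D+H)}$, and the hyperbolic distance between $z(1)$ and $z'(1)$ is bounded. Hyperbolic distance dominates Euclidean distance. ∎

### C. Isotropy

For a family of vectors $m=(m_i)$, define the seminorm
$$[m]=\sup_{|u|=1}\big(\operatorname{Av}\langle u,m_i\rangle^2\big)^{1/2}.$$
It can be small even when every $m_i$ has length one. Set
$$B_i(\tau)=e^{\tau A_i}-\hat g(\tau)I,\qquad \varepsilon(\tau)=\sup_{|v|=1}[B(\tau)v]\le2,\qquad \varepsilon_T=\int_0^T\varepsilon(\tau)\,d\tau .$$
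Taking the supremum over directions matters, because the field $h$ depends on the matrices.

**Lemma 2.** *For each $\tau$ and $T$, both $\varepsilon(\tau)$ and $\varepsilon_T$ tend to zero in probability. If $N=\infty$, then $\varepsilon(\tau)\to0$ uniformly for $\tau\le T$.*

*Proof.* Let $m_i=d^{-1}\operatorname{tr}e^{\tau A_i}$ and $C_i=e^{\tau A_i}-m_iI$. Weak convergence gives locally uniform convergence of characteristic functions, so $\mathbb E\sup_{\tau\le T}|m_i-\hat g|^2\to0$. It remains to treat $C_i$.

Replace $A_i$ by $O_iA_iO_i^T$, with independent Haar rotations $O_i$, and condition on the $A_i$. For unit vectors $u,v\in\mathbb R^d$ and $\theta\in\mathbb R^N$, the function
$$F=\sum_i\theta_i\langle u,O_iC_iO_i^Tv\rangle$$
has mean zero. It is $4$-Lipschitz on $SO(d)^N$ for the Hilbert–Schmidt metric. Concentration of Haar measure [7, Theorem 5.17] gives $\mathbb P(F>s)\le e^{-cds^2}$ with an absolute constant $c>0$. Applied to a single matrix, this gives $\mathbb E\langle u,Cv\rangle^2\le C/d$, which settles the case $N=\infty$.

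For finite $N$, take $1/4$-nets of the three spheres containing $u,v,\theta$. They give at most $9^{N+2d}$ triples, and $\sup F$ is at most four times the maximum over these triples. Thus $\sup F\le C\sqrt{(N+d)/d}$ with probability tending to one. The contribution of the $C_i$ to $\varepsilon(\tau)$ is $N^{-1/2}\sup F=O(N^{-1/2}+d^{-1/2})$. Bounded convergence handles $\varepsilon_T$. ∎

## III. Reduced Equations

Let $\mathcal H$ be the real Hilbert space of functions $\psi\in L^2(g;\mathbb C^d)$ with $\psi(-\omega)=\psi(\omega)^*$, and write $\bar\psi=\int\psi\,dg\in\mathbb R^d$. We identify vectors in $\mathbb R^d$ with constant functions. The reduced equation driven by a field $h$ is
$$\dot\psi=(i\omega-D)\psi+h-\langle h,\bar\psi\rangle\psi,\qquad\|\psi\|\le1.\tag{4}$$
This is an instance of (2). All frequencies share one denominator, which we call $Y$.

With the feedback $h=K\bar\psi$, equation (4) defines a semiflow $\Phi_t$. Put $L\psi=(i\omega-D)\psi+K\bar\psi$. Direct differentiation shows that
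$$\Phi_t\psi=\frac{e^{tL}\psi}{Y(t)},\qquad Y(t)^2=1+2K\int_0^t\big|\overline{e^{sL}\psi}\big|^2ds.\tag{5}$$
If instead $h=K\bar\psi+f$ with $|h|\le H$, Gronwall's inequality on the unit ball gives
$$\sup_{t\le T}\|\psi(t)-\Phi_t\psi(0)\|\le C_T\int_0^T|f|\,dt.\tag{6}$$

We now compare (1) with (4). Let the $x_i$ solve (1) with an *arbitrary* adapted field $|h|\le H$. Write $x_i(0)=a_i+b_i$ with $|a_i|\le1$, and put
$$y_i=\exp\int_0^t\langle h,x_i\rangle\,ds,\qquad w_i(t)=\sigma\int_0^ty_i(s)e^{(t-s)(A_i-D)}(I-x_ix_i^T)\,dW_i(s),$$
$$n_i(t)=e^{t(A_i-D)}b_i+w_i(t).$$
Let $z_i$ solve (2) with $J=A_i$ and $z_i(0)=a_i$, and let $y_i'$ be its denominator.

**Lemma 3.** *For $t\le T$ the following hold, with positive constants depending only on $H,T,D$.*

*(a) We have*
$$|Z(t)-\operatorname{Av}z_i(t)|\le C[n(t)]+C\int_0^T[n],\qquad \Big(\operatorname{Av}\sup_{t\le T}|y_i-y_i'|^2\Big)^{1/2}\le C\int_0^T[n].$$

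*(b) If all $a_i$ equal $a$, and $\psi$ solves (4) with $\psi(0)=a$, then*
$$|\operatorname{Av}z_i(t)-\bar\psi(t)|\le C\varepsilon(t)+C\varepsilon_T,\qquad \Big(\operatorname{Av}\sup_{t\le T}|y_i'-Y|^2\Big)^{1/2}\le C\varepsilon_T.$$

*(c) If $D>0$, then $\mathbb E\exp(cNd\,[w(t)]^2)\le3\cdot9^{N+d}$. Consequently,*
$$\mathbb P\Big(\int_0^T[w]>\alpha\Big)\le3\cdot9^{N+d}e^{-cNd\alpha^2/T^2}.$$

*Proof.* Itô's formula gives
$$y_ix_i=e^{t(A_i-D)}a_i+\int_0^te^{(t-s)(A_i-D)}h(s)y_i(s)\,ds+n_i(t).\tag{7}$$
The same formula without $n_i$ holds for $y_i'z_i$. For $Y\bar\psi$ it holds without $n_i$, and with $e^{\tau A_i}$ replaced by $\hat g(\tau)$. Taking the inner product with $h(t)$ gives the derivative of the corresponding denominator.

Each of the differences $\Delta_i=y_i-y_i'$ and $\Delta_i=y_i'-Y$ therefore satisfies
$$\dot\Delta_i(t)=\int_0^t\langle h(t),e^{(t-s)(A_i-D)}h(s)\rangle\Delta_i(s)\,ds+F_i(t),\qquad\Delta_i(0)=0.$$
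The kernel is bounded by $H^2$, so $\sup|\Delta_i|\le C\int_0^T|F_i|$.

In case (a), $F_i=\langle h,n_i\rangle$, whose root mean square over $i$ is at most $H[n]$. In case (b),
$$F_i=e^{-Dt}\langle h(t),B_i(t)a\rangle+\int_0^te^{-D(t-s)}\langle h(t),B_i(t-s)h(s)\rangle Y(s)\,ds,$$
whose root mean square is at most $C\varepsilon(t)+C\varepsilon_T$. Minkowski's inequality gives both bounds on the denominators.

By (7), $x_i-z_i=n_i/y_i+O(\sup|y_i-y_i'|)$. Cauchy–Schwarz gives $|\operatorname{Av}(n_i/y_i)|\le e^{HT}[n]$, proving (a). Similarly,
$$z_i=\frac1Y\Big(e^{t(A_i-D)}a+\int_0^te^{(t-s)(A_i-D)}hY\,ds\Big)+O(\sup|y_i'-Y|).$$
Averaging and using $|\operatorname{Av}B_i(\tau)v|\le\varepsilon(\tau)|v|$ proves (b).

For (c), fix $t$ and unit vectors $u\in\mathbb R^d$, $\theta\in\mathbb R^N$. Then $M=\sum_i\theta_i\langle u,w_i(t)\rangle$ is the terminal value of a continuous martingale with quadratic variation at most $V=\sigma^2Te^{2HT}$. Hence $\mathbb P(|M|>s)\le2e^{-s^2/2V}$, and $\mathbb Ee^{M^2/4V}\le3$.

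The quantity $\sqrt N[w(t)]=\sup_{u,\theta}M$ is at most twice the maximum over two $1/4$-nets. Since $1/V$ is proportional to $d-1$, the exponential moment bound follows. Jensen's inequality in $t$ and Markov's inequality give the last assertion. ∎

Call an initial state *diffuse* if the $x_i(0)$ are independent and identically distributed, are independent of the matrices, and have a covariance matrix whose operator norm tends to zero.

Full synchrony is diffuse. So is the hyperbolic Poisson density with parameter $z$, for fixed $|z|<1$. Indeed, that density is the image of the uniform measure under a Möbius map with bounded Lipschitz constant [4]. The Poincaré inequality on the sphere then bounds its covariance by $O(1/d)$. Its mean approaches $2z/(1+|z|^2)$, which is the Klein coordinate of $z$.

**Theorem 1.** *Let $D\ge0$, and take a diffuse initial state with mean $a$. Let $u$ solve*
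$$u(t)=e^{-Dt}\hat g(t)\,a+K\int_0^te^{-D(t-s)}\hat g(t-s)\,u(s)\,ds,$$
*and set*
$$Z^\infty(t)=u(t)\Big(1+2K\int_0^t|u|^2ds\Big)^{-1/2}.$$
*Then $Z(t)-Z^\infty(t)\to0$ in probability for each $t$. If $N=\infty$, the convergence is uniform on bounded intervals.*

*Proof.* Take $a_i=a$ and $b_i=x_i(0)-a$. The vectors $m_i=e^{tA_i}b_i$ are independent and have length at most $2$. The norm of $\mathbb Em_im_i^T$ is at most that of the initial covariance. The difference $\operatorname{Av}m_im_i^T-\mathbb Em_im_i^T$ has mean-square Hilbert–Schmidt norm at most $16/N$. So $[m]\to0$ in probability, and Lemma 3(c) handles $[w]$.

Let $\psi$ be driven by $h=KZ$ from $\psi(0)=a$. Lemmas 2 and 3 show that $Z-\bar\psi\to0$, both at each time and in $L^1(0,T)$. For $N=\infty$ the convergence is uniform. Now (6) gives $\psi(t)-\Phi_ta\to0$. By (5), $\overline{\Phi_ta}=Z^\infty(t)$. ∎

## IV. Dynamics of the Reduced System

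Put $\nu=\mu-D$. The operator $L$ acts separately on the $d$ components, so its estimates reduce to the scalar space $L^2(g)$. There it is a rank-one perturbation of $i\omega-D$. Its eigenvalues $p$ with $\operatorname{Re}p>-D$ are the roots of $K\chi(p+D)=1$, with the same multiplicities.

We use two standard facts [8, Sections IV.2 and V.3]. A compact perturbation does not change the essential growth bound of a semigroup, which here is at most $-D$. Any half-plane strictly to the right of that bound contains finitely many eigenvalues, each of finite multiplicity, and the semigroup splits accordingly.

It follows that $\|e^{tL}\|\le C_\gamma e^{(\nu+\gamma)t}$ for every $\gamma>0$. If $\nu>0$, let $\Pi$ be the spectral projection for all eigenvalues with real part $\nu$. Then for some integer $j$ and some $\nu'\in(0,\nu)$,
$$\|e^{tL}\Pi\|\le C(1+|t|)^je^{\nu t}\quad(t\in\mathbb R),\qquad \|e^{tL}(I-\Pi)\|\le Ce^{\nu't}\quad(t\ge0).\tag{8}$$

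The number $c_\Pi=\|\Pi1\|_{L^2(g)}$ is positive. Otherwise Duhamel's formula would give $\Pi e^{tL}=\Pi e^{t(i\omega-D)}$, which is bounded, contradicting $\nu>0$. For a constant vector $a$ we have $\|\Pi a\|=c_\Pi|a|$.

**Lemma 4.** *Let $\|\psi\|\le1$ and $r(t)=|\overline{\Phi_t\psi}|$, so that $\log Y(t)=K\int_0^tr^2$.*

*(a) For every $\gamma>0$, $\log Y(t)\le(\max(\nu,0)+\gamma)t+C_\gamma$.*

*(b) If $\nu>0$, there is a constant $\kappa>0$ with the following property. For all $\eta,\gamma>0$ there is a time $T(\eta,\gamma)$ such that, whenever $\|\Pi\psi\|\ge\eta$ and $t\ge T(\eta,\gamma)$,*
$$\|\Pi\Phi_t\psi\|\ge2\kappa,\qquad|\log Y(t)-\nu t|\le\gamma t.$$
*If $g$ is unimodal, we also have $|r(t)^2-\nu/K|\le\gamma$.*

*Proof.* Part (a) follows from (5) and the growth bound.

For (b), let $v(t)=e^{tL}\Pi\psi$. Applying (8) backward in time gives
$$\|v(t)\|\ge\frac{\eta e^{\nu t}}{C(1+t)^j},\qquad\|v(s)\|\le C(1+t-s)^je^{-\nu(t-s)}\|v(t)\|\quad(s\le t).$$
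So (5) gives
$$Y(t)^2\le1+C\|v(t)\|^2+Ce^{2\nu't}\le C'\|v(t)\|^2$$
once $t$ is large in terms of $\eta$. The constant $C'$ does not depend on $\eta$. Since $\Pi\Phi_t\psi=v(t)/Y(t)$, we may take $2\kappa=(C')^{-1/2}$.

Invariance of the ball gives $Y(t)\ge\|e^{tL}\psi\|\ge\|v(t)\|/\|\Pi\|$. Together with (a), this proves the estimate on $\log Y$.

In the unimodal case, the range of $\Pi$ consists of the functions $b/(\mu-i\omega)$ with $b\in\mathbb R^d$. Thus $\overline{e^{tL}\psi}=e^{\nu t}b'+O(e^{\nu't})$ with $|b'|\ge c\eta$. Substituting in (5) gives $r^2\to\nu/K$, uniformly over such $\psi$. ∎

Some examples with $D=0$ are listed below.

| $g$ | Range of $K$ | Mean-square coherence $\mu/K$ |
|---|---|---|
| Semicircle on $[-2,2]$ | $K>1$ | $1-1/K^2$ |
| Lorentzian of width $\Delta$ | $K>\Delta$ | $1-\Delta/K$ |
| Uniform on $[-\ell,\ell]$ | $K>2\ell/\pi$ | $(\ell/K)\cot(\ell/K)$ |
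| Equal masses at $\pm\omega_0$ | $0<K\le2\omega_0$ | $1/2$ |

The first row is the Gaussian ensemble of [5], with entries of variance $1/d$. In the last row the leading roots are complex when $K<2\omega_0$, and $Z^\infty$ oscillates.

## V. Continuum Limit

The constants in Lemma 3 grow exponentially with time. Without noise, we overcome this by using the contraction that synchronization itself produces.

**Theorem 2.** *Let $D=0$, $N=\infty$, $\mu>0$ and $r_0>0$. Take a diffuse initial state whose mean satisfies $|a|\ge r_0$, and whose law is invariant under the rotations fixing $a$. For every $\gamma>0$ there is a $T$ such that, for all sufficiently large $d$,*
$$\sup_{t\ge0}\Big|\frac1T\int_t^{t+T}|Z|^2ds-\frac\mu K\Big|\le\gamma.$$
*If $g$ is unimodal, then moreover*
$$\sup_{t\ge0}\big||Z(t)|-|Z^\infty(t)|\big|\to0\quad(d\to\infty),\qquad |Z^\infty(t)|^2\to\mu/K\quad(t\to\infty).$$

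*Proof.* Put $\hat a=a/|a|$. Symmetry and uniqueness imply that $Z(t)$ is always a multiple of $\hat a$. Drive (4) by $h=KZ$ from $\psi(0)=a$, and write $\lambda=\langle h,\bar\psi\rangle=\dot Y/Y$. We first prove that
$$\sup_{t\ge0}|Z(t)-\bar\psi(t)|\to0.\tag{9}$$

Suppose that $|Z-\bar\psi|\le\alpha$ on $[0,t_*]$. Apply Lemma 4(b) with $\eta=\min(\kappa,c_\Pi r_0)$ and $\gamma=\mu/4$, on consecutive intervals of the resulting length $T$. If $\alpha$ is below a fixed $\alpha_0$, then (6) shows that each interval ends with $\|\Pi\psi\|\ge\kappa$ and contributes at least $\mu T/2$ to $\int\lambda$. Since $|\lambda|\le K$,
$$Y(s)/Y(t)\le C_0e^{-\mu(t-s)/2},\qquad0\le s\le t\le t_*.\tag{10}$$
The constants below are independent of $t_*$ and of $\alpha\le\alpha_0$.

For an oscillator $x$ with matrix $A$, define
$$\hat x(t)=\frac1{Y(t)}\Big(e^{tA}a+\int_0^te^{(t-s)A}h(s)Y(s)\,ds\Big),\qquad \varepsilon_A=\sup_{\tau\ge0}e^{-\mu\tau/4}|\langle\hat a,B(\tau)\hat a\rangle|.$$
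The function $\langle\hat a,e^{\tau A}\hat a\rangle$ is the characteristic function of a probability measure. By Lemma 2 it converges pointwise in probability to $\hat g$, and hence locally uniformly in probability. Thus $\varepsilon_A\to0$ in probability.

Because $h$ is parallel to $\hat a$, (10) gives $|\langle\hat a,\hat x-\bar\psi\rangle|\le C\varepsilon_A$. In particular, $\rho=\langle h,\hat x\rangle-\lambda$ satisfies $|\rho|\le C\varepsilon_A$.

Set $q=1-|\hat x|^2$ and $\xi=x-\hat x$. Using $\dot{\hat x}=A\hat x+h-\lambda\hat x$ and $|x|=1$, we obtain
$$\dot q=-2\lambda q-2\rho,\qquad \frac d{dt}|\xi|^2=-2\lambda|\xi|^2-(\langle h,\xi\rangle+\rho)(|\xi|^2+q).\tag{11}$$
The first equation and (10) give $|q(t)|\le C(e^{-\mu t}+\varepsilon_A)$.

Fix a small $\beta>0$, and choose $T_1$ with $e^{-\mu T_1}=\beta$. By Lemma 3, $Z-\bar\psi\to0$ uniformly on $[0,T_1]$, so we may assume $t_*\ge T_1$. The same lemma and (7) give
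$$\xi(T_1)=e^{T_1A}(x(0)-a)/Y(T_1)+o(1)$$
in probability. Call an oscillator *good* if $\varepsilon_A\le\beta$ and $|\xi(T_1)|\le3C_0\sqrt\beta$. By (10), the proportion of good oscillators tends to one.

Consider a good oscillator on $[T_1,t_*]$. As long as $|\xi|\le\beta^{1/3}$, equation (11) gives
$$\frac d{dt}|\xi|^2\le-2\lambda|\xi|^2+C\beta.$$
By (10), this implies $|\xi|^2\le C\beta$. For small $\beta$, the threshold $\beta^{1/3}$ is therefore never reached. Averaging over the population gives
$$|Z-\bar\psi|=|\langle\hat a,Z-\bar\psi\rangle|\le C\sqrt\beta+2\,\mathbb P(\text{not good})\qquad\text{on }[T_1,t_*].$$
Choose $\beta$ small and then $d$ large, so that $|Z-\bar\psi|\le\alpha/2$ on all of $[0,t_*]$. By continuity, the assumed bound $\alpha$ can never be reached. This proves (9).

We have shown that $\|\Pi\psi\|\ge\eta$ at equally spaced times. By (6), (8) and (9), it stays above a fixed positive constant at all times when $d$ is large. Lemma 4(b) and (6) now apply on every interval of a suitable fixed length, which proves the first assertion.

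For unimodal $g$, the same argument puts $|Z(t)|^2$ and $|Z^\infty(t)|^2$ arbitrarily close to $\mu/K$ for all $t$ beyond a fixed time. Theorem 1 covers the earlier times. ∎

## VI. Relation to Previous Research

The Möbius structure of the sphere model was developed by Tanaka [9], Lohe [10], and Lipton, Mirollo and Strogatz [4]. The synchronization theorem in [4] concerns identical oscillators. So does the analysis of the noisy model by Majumder and Gupta [11].

For non-identical oscillators, Chandra, Girvan and Ott [5] found that the transition is continuous in even dimensions and jumps at $K=0$ in odd dimensions. Their jump is of order $d^{-1/2}$, so it disappears in our limit. The reductions in [6,12] keep a separate unknown for every rotation matrix, whereas Theorem 1 closes on the order parameter alone.

The closest precedent for the reduced equation is Ikeda's spherical model [13]. He replaces the individual unit-length constraints of planar oscillators by one global constraint. For uniform coupling his mean-field equations are those of (4), with $h=K\bar\psi$. He derives their stationary self-consistency relation and solves the Lorentzian case. In that work the global constraint is a modeling choice. Here we prove that it emerges from the original constraints, and we control the actual population for unlimited times and arbitrary $g$.

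The link between many-component spins and the spherical model goes back to Stanley [14]. Linearizing spherical dynamics by a scalar rescaling is also an established technique [15].

On the circle, Volterra equations and spectral analysis give bifurcation and local stability theorems [16–18]. There the Volterra equation describes small perturbations, while in Theorem 1 it describes the full nonlinear evolution. Independent noise was added to Kuramoto's model by Sakaguchi [19]. The comparison of transition probabilities in the next section follows an idea of Freidlin and Wentzell [20].

## VII. Finite Populations Over Infinite Times

### A. Incoherence without noise

**Theorem 3.** *Let $D=0$, with $N$ finite or infinite. Suppose $g$ has a density bounded by $M$, and $K<1/(\pi M)$. Then*
$$\sup_{\text{initial states}}\ \limsup_{t\to\infty}\frac1t\int_0^t|Z|^2ds\longrightarrow0\quad\text{in probability.}$$
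*For unimodal $g$ this covers every $K<K_c$.*

*Proof.* On $[0,T]$ we have $K\int_0^T|Z|^2=\operatorname{Av}\log y_i(T)$. With the field held fixed, (3) shows that $y_i(T)$ is an affine function of the initial point. This function is positive on the closed ball, so it is at most twice its value at the origin. Lemma 3(b), with $a=0$, gives
$$K\int_0^T|Z|^2\le\log2+\log Y(T)+C_T\varepsilon_T.$$
Since $D=0$ and $\psi(0)=0$, conservation of the Lorentz form and Plancherel's theorem give
$$Y(t)^2=1+\int\Big|\int_0^te^{-i\omega s}h(s)Y(s)\,ds\Big|^2g(d\omega)\le1+2\pi M\int_0^t|h|^2Y^2ds.$$
Gronwall's inequality yields $\log Y(T)\le\pi MK^2\int_0^T|Z|^2$. Hence
$$K(1-\pi MK)\int_0^T|Z|^2\le\log2+C_T\varepsilon_T.$$
This holds on every interval of length $T$, for every initial state. Divide by $T$, let $N,d\to\infty$, and then let $T\to\infty$. ∎

### B. The global law with noise

Now let $D>0$ and $N<\infty$. For fixed matrices, (1) is an elliptic diffusion on a compact connected manifold. It has a unique invariant law, whose expectation we denote by $\mathbb E_{\rm st}$. From every initial condition,
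$$\lim_{t\to\infty}\frac1t\int_0^t|Z|^2ds=\mathbb E_{\rm st}|Z|^2\quad\text{almost surely.}$$

To prove convergence in probability over the matrices, it suffices to work along subsequences on which $\varepsilon_T\to0$ almost surely for all integers $T$. We fix such a sequence of matrices. All probabilities below refer to the noise.

**Lemma 5.** *Fix $\alpha,T>0$. For every sufficiently large $T_0$ there is a $c>0$ such that, for all large $N,d$,*
$$\mathbb P\Big(\int_{T_0}^{T_0+T}|Z-\bar\psi|\,dt>\alpha\Big)\le e^{-cNd}.$$
*Here (1) and (4) are driven by the same adapted field $|h|\le K+1$. The bound is uniform in that field and in both initial states.*

*Proof.* Let $z_i$ and $z_i^0$ solve (2), with $J=A_i$, from $x_i(0)$ and from $0$ respectively. Let $\psi^0$ solve (4) from $0$. We compare, in order,
$$Z,\qquad\operatorname{Av}z_i,\qquad\operatorname{Av}z_i^0,\qquad\bar\psi^0,\qquad\bar\psi.$$
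By Lemma 1, the second and fourth differences have integrals at most $Ce^{-DT_0}/D$. Choose $T_0$ so that each is below $\alpha/4$. By Lemma 3(b), the integral of the third difference tends to zero. By Lemma 3(a,c), the integral of the first is below $\alpha/4$, except with probability $3\cdot9^{N+d}e^{-c'Nd}$. Finally, $N+d=o(Nd)$. ∎

**Theorem 4.** *For every symmetric probability measure $g$, every $K>0$ and every $D>0$,*
$$\mathbb E_{\rm st}|Z|^2\longrightarrow\frac{\max(\mu-D,0)}K$$
*in probability over the matrices, as $N,d\to\infty$. If $g$ is unimodal, the coherence also concentrates:*
$$\mathbb E_{\rm st}\Big||Z|^2-\frac{\max(\mu-D,0)}K\Big|\longrightarrow0.$$

*Proof.* Run the stationary process for all $t\in\mathbb R$. Let $\psi(t)$ be the limit of the solutions of (4), driven by $KZ$, that start from zero at a time tending to $-\infty$. Lemma 1 shows that this limit exists. It is adapted and jointly stationary with the oscillators.

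By Lemma 5 and (6), on any fixed interval $\psi$ follows $\Phi_t$, and $Z$ follows $\bar\psi$ in $L^1$, to any prescribed accuracy. The exceptional probability is at most $e^{-cNd}$.

If $\nu\le0$, Lemma 4(a) therefore gives
$$\limsup_{N,d\to\infty} K\,\mathbb E_{\rm st}|Z|^2\le\gamma+C_\gamma/T$$
for all $\gamma,T>0$. This proves both assertions in that case.

Suppose that $\nu>0$, and let $S_t$ be the event $\|\Pi\psi(t)\|\ge\kappa$. We show that leaving this event is far less likely than entering it.

*Leaving.* Let $T_1=T(\kappa,1)$ be given by Lemma 4(b). The flow $\Phi_{T_1}$ sends $\{\|\Pi\psi\|\ge\kappa\}$ into $\{\|\Pi\psi\|\ge2\kappa\}$. Thus there is a $c_1>0$ with $\mathbb P(S_0\cap S_{T_1}^c)\le e^{-c_1Nd}$. By stationarity and a union bound, for every integer $m\ge1$,
$$\mathbb P(S_0\cap S_{mT_1}^c)\le me^{-c_1Nd}.\tag{12}$$

*Entering.* We claim that for some $m$ independent of $N,d$, and for every past up to time zero,
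$$\mathbb P(S_{mT_1}\mid\text{past})\ge\tfrac14e^{-c_1Nd/2}.\tag{13}$$
The idea is that the noise can imitate a weak common push. Choose the following constants, in order.

1. Define $\tau>0$ by $\exp\big((\|L\Pi\|+K+1)\tau\big)=6/5$.
2. Choose $\eta\in(0,\tau]$ with $\eta^2/(D\tau)\le c_1$.
3. Choose $T_2\ge T(c_\Pi\eta/4,1)$ so large that $\|\Pi\|Ce^{-DT_2}\le\kappa/2$, where $C$ is the constant in Lemma 1 for $H=K+1$.
4. Choose $\alpha>0$ small in terms of these constants, as required below.
5. Choose $T_0$ from Lemma 5, with accuracy $\alpha$ and interval length $\tau+T_2$. Enlarge it so that $T_0+\tau+T_2=mT_1$ for an integer $m$.

Put $v_0=\Pi\psi(T_0)$. At time $T_0$, choose $u$ to be the first coordinate vector or its negative, so that $\langle v_0,\Pi u\rangle\ge0$. Let $f=(\eta/\tau)u$ on $[T_0,T_0+\tau]$, and let $f=0$ elsewhere.

Let $\mathbb Q$ be the conditional law under which every $W_i$ has the additional drift $f/\sigma$. Under $\mathbb Q$ the oscillators are driven by the field $KZ+f$. By Girsanov's theorem, the relative entropy of $\mathbb Q$ with respect to the original conditional law is
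$$\mathcal E=\frac N{2\sigma^2}\int|f|^2dt=\frac{N(d-1)\eta^2}{4D\tau}\le\frac{c_1Nd}4.\tag{14}$$

Let $\tilde\psi$ solve (4) with field $KZ+f$, starting from $\psi(0)$. It agrees with $\psi$ until time $T_0$. By Lemma 5, with $\mathbb Q$-probability at least $1/2$,
$$\int_{T_0}^{mT_1}\big|Z-\overline{\tilde\psi}\big|\,dt\le\alpha.$$
We work on this event. The projection $v=\Pi\tilde\psi$ satisfies
$$\dot v=(L-\lambda)v+\Pi\big(f+K(Z-\overline{\tilde\psi})\big)$$
for a scalar $\lambda(t)$ with $|\lambda|\le K+1$. Over times at most $\tau$, the homogeneous propagator differs from the identity by at most $1/5$ in norm. Therefore
$$\|v(T_0+\tau)-v_0-\eta\Pi u\|\le\tfrac15(\|v_0\|+c_\Pi\eta)+C\alpha.$$
Our choice of $u$ gives $\|v_0+\eta\Pi u\|\ge(\|v_0\|+c_\Pi\eta)/\sqrt2$. For small $\alpha$, it follows that $\|v(T_0+\tau)\|\ge c_\Pi\eta/4$.

Lemma 4(b) and (6) then give $\|v(mT_1)\|\ge3\kappa/2$, again for small $\alpha$. During the last $T_2$ units of time, $\psi$ and $\tilde\psi$ have the same driving field. Lemma 1 and the choice of $T_2$ give $\|\Pi\psi(mT_1)\|\ge\kappa$. Hence $\mathbb Q(S_{mT_1})\ge1/2$.

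The entropy inequality
$$\mathcal E\ge\mathbb Q(S_{mT_1})\log\frac1{\mathbb P(S_{mT_1}\mid\text{past})}-\log2,$$
together with (14), proves (13).

*Balancing.* Stationarity implies
$$\mathbb P(S_0^c\cap S_{mT_1})=\mathbb P(S_0\cap S_{mT_1}^c).$$
Combining this with (12) and (13) gives
$$\mathbb P(S_0^c)\le4me^{-c_1Nd/2}\longrightarrow0.$$

Now fix $\gamma>0$ and $T=T(\kappa,\gamma)$. By Lemma 4(b), Lemma 5 and (6), with probability tending to one,
$$\Big|\frac KT\int_0^T|Z|^2dt-\nu\Big|\le2\gamma.$$
Take expectations, using $|Z|\le1$ and stationarity, and then let $\gamma\to0$. This proves the first assertion.

For unimodal $g$, the last statement of Lemma 4(b) similarly gives
$$\int_T^{T+1}\big||Z|^2-\nu/K\big|\,dt\le2\gamma$$
with probability tending to one. Taking expectations proves the second assertion. ∎

A diagonal argument extends Theorem 4 to noise strengths $D$ that tend to zero sufficiently slowly as $N,d\to\infty$. The limiting mean-square coherence is then exactly $\mu/K$, the noiseless value in Theorem 2.

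## VIII. Summary and Discussion

In high dimension, the Möbius transformations that move different oscillators acquire a common denominator. This linearizes the Kuramoto model for an arbitrary frequency distribution. The rate at which synchrony first grows then determines the coherence that the population ultimately sustains. The formula applies even when the order parameter oscillates, and it holds for finite noisy populations regardless of their initial state.

Lemma 3 makes no assumption about where the driving field comes from. It therefore also reduces the multi-family networks proposed in [4], on bounded time intervals, to one copy of (4) for each family. The long-time dynamics of those coupled equations remain to be studied.

Two gaps remain. First, we have not proved the supercritical law for almost every initial condition of a finite *noiseless* population. The difficulty is to rule out a substantial fraction of the oscillators spending long periods near repelling trajectories. Noise excludes this in Theorem 4, and axial symmetry together with contraction excludes it in Theorem 2. Second, our results control the coherence up to an error that vanishes with the dimension. They do not establish exact convergence to a stationary state at any fixed $d$.
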